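\documentclass[pra,twocolumn,floatfix,nofootinbib]{revtex4}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\ket}[1]{{|{#1}\rangle}}
\newcommand{\bra}[1]{{\langle{#1}|}}
\newcommand{\nb}{\bar{n}}
\newcommand{\result}[1]{\medskip\noindent{\bf Result #1.}}

\begin{document}

\title{When entanglement is a critical resource for quantum metrology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least root-mean-square error with which a non-linear phase shift $e^{i\theta\hat n^k}$ can be estimated on a fixed interval using mean photon number $\nb$.
For $k>1$ and sufficiently many modes it is asymptotically $C_k/\nb^k$, with an explicit constant that no adaptive strategy improves.
Whether entanglement is needed depends on the arithmetic of $k$.
For non-integer $k>1$, product states on a bounded number of modes attain the limit.
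For a completely unknown Kerr phase ($k=2$), four entangled modes attain it, whereas the least mean-square error of $N$ unentangled modes is asymptotically $C_2^2/\nb^4+(\pi^2/8)2^{-N}$, even with feedback and joint measurements.
In that case no amount of energy can replace entanglement on a fixed number of modes.
\end{abstract}

\maketitle

%-----------------------------------------------------------------------------
\section{Introduction}\label{Introduction}

Quantum metrology asks how well a parameter can be measured with given resources, and which properties of the probe are responsible for the best performance.
For a linear optical phase shift, the error can fall no faster than the inverse of the mean photon number $\nb$.
Non-linear phase shifts promise faster scalings~\cite{Luis,Boixo}, and they have become a standard setting in which to ask whether entanglement is needed at all~\cite{Braun}.

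Tilma, Hamaji, Munro and Nemoto~\cite{Tilma} studied this question for the generator $\sum_i\hat n_i^k$.
They compared several families of cat-like states by the smallest shift that makes a state nearly orthogonal to itself.
They found that entanglement helps for $k<1$, is neutral for $k=1$, and is harmful for $k>1$, where a single mode resolves shifts of order $\nb^{-k}$.
Other probes have since been compared by means of the quantum Fisher information~\cite{Joo,Guo}.

Both criteria are local.
Hall and Wiseman~\cite{HallWiseman,Hall} showed that, with fixed prior information, the average error of a single mode cannot fall faster than $1/\nb$ for any $k$.
They also argued that an iterative scheme, with logarithmically many probes of growing size, should restore the $\nb^{-k}$ scaling.
For $k=1$ the sharp constant is known~\cite{Bandilla,Berry}, and finite prior intervals, adaptive strategies and other energy constraints have been treated~\cite{GoreckiPRL,Gorecki,ChenYang}.
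For $k\neq1$ we know of no earlier determination of the optimal error, of the number of modes it requires, or of whether unentangled probes can attain it.

This paper addresses these three questions, optimizing over all states and measurements.
We find the sharp constant for every $k>0$.
For non-integer $k>1$ we prove that entanglement is indeed unnecessary, even for the constant.
For even $k$ and a wide prior, the conclusion of Ref.~\cite{Tilma} is reversed.
A bounded number of entangled modes attains the limit, while unentangled modes have an error floor that does not depend on the energy.
For the Kerr phase shift we find this floor exactly in the limit of many modes.

%-----------------------------------------------------------------------------
\section{The Model}\label{Model}

We take the evolution of Ref.~\cite{Tilma}, with $\hbar=1$ and $k>0$,
\begin{equation}
U(\theta)=e^{i\theta\hat H},\qquad \hat H=\sum_{i=1}^N\hat n_i^k .
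\label{unitary}
\end{equation}
The parameter is uniformly distributed on $[0,W]$, with $W$ fixed.
An estimate has error $\delta=\theta_{\rm est}-\theta$, and our figure of merit is $\epsilon=(\mathbb E\,\delta^2)^{1/2}$.
For integer $k$ the evolution is periodic, so we take $W\le2\pi$ and reduce $\delta$ to $[-\pi,\pi]$.

A general protocol calls the single-mode gate $e^{i\theta\hat n^k}$ $N$ times, with arbitrary ancillas and $\theta$-independent operations in between.
This includes every $N$-mode probe subjected to~\eqref{unitary}.
If $\nb_j$ is the mean photon number entering call $j$, averaged over $\theta$, we require $\sum_j\nb_j\le\nb$.

We call a protocol \emph{unentangled} if each input is freshly prepared, possibly with its own ancilla, in a state that depends on the past only through a classical record.
The outputs may be stored and measured jointly at any time.
This covers all separable probes and all schemes that choose the next probe by feedback.

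Let $\epsilon_E$ and $\epsilon_S$ be the infima of $\epsilon$ over general and unentangled protocols, so that $\epsilon_E\le\epsilon_S$.
Our lower bounds hold for these full classes.
Our upper bounds use one pure $N$-mode probe, which for $\epsilon_S$ is a product state.
The symbol $\sim$ means that a ratio tends to one.

The constant in the results comes from a continuum problem, as it does in the linear case~\cite{Bandilla,Imai}.
Let $\mu_k$ be the lowest eigenvalue of $-d^2/dx^2+x^{1/k}$ on $x>0$, with a Dirichlet condition at $0$.
Put $\hat u=i\,d/dx$.
By rescaling, every state on the half-line with this boundary condition obeys
\[
\langle\hat u^2\rangle+\lambda\langle x^{1/k}\rangle\ge\lambda^{2k/(2k+1)}\mu_k
\]
for all $\lambda>0$.
Optimizing over $\lambda$ gives
\begin{equation}
\langle\hat u^2\rangle\langle x^{1/k}\rangle^{2k}\ge C_k^2:=\frac{\mu_k}{2k+1}\left(\frac{2k\mu_k}{2k+1}\right)^{2k},
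\label{Ck}
\end{equation}
with equality for every rescaling of the ground state.
For example $C_{1/2}=3/2$, and $C_1\approx1.3761$ is the known linear constant~\cite{Berry}.

By approximating the ground state, for any $\eta>0$ we can choose a smooth $f\ge0$, compactly supported in $(0,\infty)$, with
\begin{equation}
\int f^2=1,\quad\int x^{1/k}f^2<1,\quad\|f'\|_2<C_k+\eta .
\label{profile}
\end{equation}
In all upper bounds we let $\nb\to\infty$ first and then $\eta\to0$.

We also need a two-point bound of the usual kind (compare Ref.~\cite{Tsang}).
Let $F(\theta)$ be the root fidelity between the final states for $\theta$ and $\theta+t$, where $0<t<W$ and $t\le\pi$.
The two distributions $p,p'$ of the estimate satisfy $\int\sqrt{pp'}\ge F$, and hence $\int\min(p,p')\ge F^2/2$.
For any estimate, the two squared errors sum to at least $t^2/2$.
Integrating over $\theta$ gives
\begin{equation}
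\epsilon^2\ge\frac{t^2}{8W}\int_0^{W-t}F(\theta)^2\,d\theta .
\label{twopoint}
\end{equation}

For an unentangled protocol the fidelity can be followed call by call.
Let $F_j$ be its value after $j$ calls, including the classical record.
Just before the next call, let the record $y$ have probabilities $p_y,p'_y$ under the two parameter values, and let the stored states have fidelity $F_{j,y}$.
Fidelity is monotone under operations and multiplicative over tensor products, so
\begin{equation}
\begin{split}
F_j&\le\sum_y\sqrt{p_yp'_y}\,F_{j,y},\\
F_{j+1}&\ge\sum_y\sqrt{p_yp'_y}\,F_{j,y}\,|\langle e^{it\hat n^k}\rangle_y| .
\end{split}
\label{recursion}
\end{equation}
The last expectation is taken in the fresh input, and sums become integrals for continuous records.

%-----------------------------------------------------------------------------
\section{Resolution}\label{Resolution}

We begin with the limit that applies to all protocols.
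Define
\begin{equation}
\Lambda=\nb^k\max(1,N^{1-k}).
\end{equation}
Let $G(k)$ be the least number such that every large integer is a sum of at most $G(k)$ $k$th powers.
It is known that $G(k)\le\lceil k(\ln k+4.20032)\rceil$~\cite{BW}.

\result{1}
{\em As $\nb\to\infty$, uniformly in $N$,
\begin{equation}
\epsilon_E\ge(1-o(1))\,C_k/\Lambda .
\label{limit}
\end{equation}
For fixed $N$ we have $\epsilon_E\sim C_k/\Lambda$ if $k\le1$, if $k\ge2$ is an integer and $N>G(k)$, or if $k=2$ and $N\ge4$.
For $k=2$, $W=2\pi$ and $N\le3$, we have $\epsilon_E\ge2\sin(\pi/16)$ at every energy.}
\medskip

We claim no novelty for $k=1$.
The bound~\eqref{limit} is proved in Sec.~\ref{AppLower}, and attainability for $k<1$ in Sec.~\ref{AppReal}.
For integer $k$ we use
\begin{equation}
\ket\psi_E\propto\sum_m f(m/\Lambda)\,\ket{n_1(m)}\cdots\ket{n_N(m)},
\label{entangled}
\end{equation}
where the occupation numbers are chosen so that $\sum_in_i(m)^k=m$.
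The canonical measurement of the phase conjugate to $m$ gives $\epsilon\sim\|f'\|_2/\Lambda$, by Eq.~\eqref{peaks} below.
In view of~\eqref{profile}, it remains to arrange that $\sum_in_i(m)$ exceeds $m^{1/k}$ by only $o(\nb)$ on average.

For $k=1$ take $n_1=m$.
For $k\ge2$ take $n_1=\lfloor m^{1/k}\rfloor-1$.
The remainder $m-n_1^k$ is of order $m^{1-1/k}$.
It is therefore a sum of $G(k)$ $k$th powers of non-negative integers that are all $o(\nb)$, as required.

For $k=2$ one mode can be saved.
Write $m=4^jm'$ with $4\nmid m'$.
One of the two integers $x\in\{\lfloor\sqrt{m'}\rfloor,\lfloor\sqrt{m'}\rfloor-1\}$ makes $m'-x^2\equiv1$ or $2\pmod4$.
This remainder is less than $4\sqrt{m'}$, and it is a sum of three squares by Legendre's theorem.
Multiplying the four roots by $2^j$ gives
\begin{equation}
\sum_{i=1}^4n_i(m)\le\sqrt m+\sqrt{12}\;2^{j/2}m^{1/4}.
\end{equation}
Since $\sum_{m\le X}2^{j/2}\le X\sum_j2^{-3j/2}=O(X)$, the excess is $O(\nb^{1/2})$ on average.

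With three calls, the purified final state is $\sum_me^{im\theta}\ket{v_m}$, where $\sum_m\|v_m\|^2=1$ and $m$ is a sum of three squares.
Thus $v_m=0$ for $m\equiv7\pmod8$.
For $W=2\pi$, averaging over $\theta$ gives
\[
\mathbb E\cos\delta\le\sum_m\|v_m\|\,\|v_{m+1}\|\le\cos(\pi/8),
\]
because a path with seven vertices has largest eigenvalue $2\cos(\pi/8)$.
Using $\delta^2\ge2-2\cos\delta$ gives the last claim of Result 1.

The state~\eqref{entangled} differs from the entangled states of Ref.~\cite{Tilma}, which divide the energy equally and so lose a factor $N^{k-1}$.
Here almost all photons occupy one mode, and the other modes only fill the gaps between consecutive $k$th powers.
We now ask whether independent modes can fill these gaps equally well.

For a smooth probability density $a$, compactly supported in $(0,\infty)$, define the normalized state
\[
\ket{a,Y}\propto\sum_na(n/Y)^{1/2}\ket n .
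\]
Let $b(y)=ky^{k-1}f(y^k)^2$, and fix any such density $a$ supported in $(1,2)$.
For $k>1$ consider
\begin{equation}
\ket\psi_S=\ket{b,\nb}\otimes\ket{a,Y}^{\otimes(N-1)},\quad Y=\nb^{1-1/(2k)} .
\label{product}
\end{equation}
If $N=O(\ln\nb)$, the weak modes carry $o(\nb)$ photons in total.
The energy constraint then holds for large $\nb$ by~\eqref{profile}.

\result{2}
{\em If $k>1$ is not an integer and $N\ge41k(k+2)^2$, then for every fixed $W$,
\begin{equation}
\epsilon_S\sim\epsilon_E\sim C_k/\nb^k .
\end{equation}}

The proof, in Sec.~\ref{AppReal}, shows that the weak modes suppress every revival of the strong mode.
For even $k$ this is impossible.

\result{3}
{\em If $k$ is even and $W>\pi/2$, then for every $N$ and every energy,
\begin{equation}
\epsilon_S^2\ge\frac{\pi^2}{32}\left(1-\frac{\pi}{2W}\right)2^{-N}.
\label{floor}
\end{equation}
For every integer $k\ge2$ there is a constant $B_k$ such that $\epsilon_S\sim C_k/\nb^k$ whenever $N\ge B_k\log_2\nb$.
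For $k=2$ and $W=2\pi$, as $N$ and $\nb$ tend to infinity at arbitrary relative rates,
\begin{equation}
\epsilon_S^2\sim\frac{C_2^2}{\nb^4}+\frac{\pi^2}{8}\,2^{-N}.
\label{kerr}
\end{equation}}

To prove~\eqref{floor}, take $t=\pi/2$.
For even $k$, $n^k$ is congruent to $0$ or $1$ modulo $4$, according to the parity of $n$.
Every single-mode state therefore has
\begin{equation}
|\langle e^{i\pi\hat n^k/2}\rangle|=|p_{\rm even}+ip_{\rm odd}|\ge2^{-1/2}.
\label{revival}
\end{equation}
This is the fractional revival behind the Yurke--Stoler cat state~\cite{YurkeStoler}.
Equation~\eqref{recursion} gives $F\ge2^{-N/2}$, and~\eqref{twopoint} gives~\eqref{floor}.
The rest of Result 3 is proved in Sec.~\ref{AppInt}.

Thus, for even $k$ and $W>\pi/2$, order $\ln\nb$ unentangled modes are necessary and sufficient to attain the limit.
For a completely unknown Kerr phase they attain it if and only if $N-4\log_2\nb\to+\infty$, whereas four entangled modes are enough.

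Other congruences give floors for narrower priors and for some odd $k$.
If $k\ge2$ and $2k+1$ is prime, then $n^k\equiv0,\pm1$ modulo $2k+1$.
With $t=2\pi/(2k+1)$ we get $F\ge\cos^Nt$, and hence a floor for every $W>t$.
For the Kerr phase shift this covers all $W>2\pi/5$.

Finally we treat $k<1$.
The exponent suggested by the examples of Ref.~\cite{Tilma} turns out to hold for the optimal protocols.

\result{4}
{\em Let $0<k<1$ and $\beta=\min(1/2,1-k)$.
For every fixed $N$, as $\nb\to\infty$,
\begin{equation}
\frac{N^\beta}{64\,C_k}-o(1)\le\frac{\epsilon_S}{\epsilon_E}\le N^\beta+o(1).
\end{equation}}

For the lower bound put $s=\min(2,1/k)$, so that $1-\cos x\le2|x|^s$ and $ks\le1$.
Using~\eqref{recursion} and $\sqrt{pp'}\le(p+p')/2$,
\[
1-F(\theta)\le t^s\sum_j\left(\langle\hat n_j^{ks}\rangle_\theta+\langle\hat n_j^{ks}\rangle_{\theta+t}\right).
\]
For $t\le W/2$, concavity bounds the average of the right side over $[0,W-t]$ by $4t^sN^{1-ks}\nb^{ks}$.
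Choose $t=8^{-1/s}N^{k-1/s}\nb^{-k}$.
The average of $F$ is then at least $1/2$, and~\eqref{twopoint} gives
\[
\epsilon_S\ge t/8\ge N^{k-1/s}/(64\,\nb^k).
\]
Dividing by $\epsilon_E\sim C_k/\Lambda$ gives the claim, since $\beta=1-1/s$.
The upper bound is proved in Sec.~\ref{AppReal}.
Table~\ref{summary} collects the results.

\begin{table}[htb]
\renewcommand{\arraystretch}{2}
\begin{tabular}{|c|cc|}\hline
$k$ & $\epsilon_E$ & $\epsilon_S$\\ \hline
$0<k<1$ & $\frac{C_k}{N^{1-k}\nb^k}$ & $\Theta\big(\frac{N^{\min(0,k-1/2)}}{\nb^k}\big)$\\
$k=1$ & $C_1/\nb$ & $C_1/\nb$\\
non-integer $k>1$ & $C_k/\nb^k$ & $C_k/\nb^k$\\
even $k$ & $C_k/\nb^k$ & $\Omega(2^{-N/2})$\\ \hline
$k=2$ & $C_2/\nb^2$ & $\big(\frac{C_2^2}{\nb^4}+\frac{\pi^2}{2^{N+3}}\big)^{1/2}$\\ \hline
\end{tabular}
\caption{Asymptotically optimal errors with and without entanglement, under the conditions on $N$ and $W$ in Results 1--4.
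Entanglement gives a factor growing with $N$ for $k<1$.
It gives nothing at leading order for $k=1$ or non-integer $k>1$.
For even $k$ its advantage is unbounded at fixed $N$.}
\label{summary}
\end{table}

%-----------------------------------------------------------------------------
\section{Conclusion}\label{Conclusion}

We have found the optimal estimation error for power-law phase shifts, including its constant.
For $k>1$, one bright mode supplies the resolution, and a few weak modes remove the ambiguities left by its sparse spectrum.
When $k$ is not an integer, the weak modes can be independent.
When $k$ is even, each independent mode can at best halve the squared overlap between phases a quarter period apart.
A bounded number of modes then suffices only if they are entangled.

Some cases remain open.
For narrow fixed priors with integer $k\ge2$, and for general odd $k\ge3$, we have not decided whether a bounded number of unentangled modes can attain the limit.
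The mode number in Result 2 is not optimized.
We have also assumed lossless evolution and arbitrary joint measurements, and we make no claim about robustness to noise.

%-----------------------------------------------------------------------------
\section{Appendix - The General Lower Bound}\label{AppLower}

We prove a stronger form of~\eqref{limit}.
For every fixed $\tau>0$, uniformly over $N$ and over protocols,
\begin{equation}
\mathbb E\min(\delta^2,\tau^2)\ge(1-o(1))\,C_k^2/\Lambda^2 .
\label{truncated}
\end{equation}
The idea of following the frequency content in $\theta$ through a circuit is taken from Refs.~\cite{vanDam,GoreckiPRL}.

Fix $\eta>0$.
Choose a smooth real $g$, compactly supported in $(0,W)$, with $\int g^2=1$ and $g^2\le(1+\eta)/W$.
Replacing the prior by $g^2$ multiplies each $\nb_j$, and the left side of~\eqref{truncated}, by at most $1+\eta$.
Decrease $\tau$, if necessary, below the distance from the support of $g$ to the endpoints.
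For integer $k$ take $\theta_{\rm est}\in[0,2\pi)$.
Reduction modulo $2\pi$ then does not change $\min(\delta^2,\tau^2)$.

Purify the protocol and defer its measurements.
Regard $g(\theta)\ket{\psi_\theta}$, at each stage, as a vector in $L^2(\mathbb R)\otimes\mathcal H$, and let $\hat D=-i\partial_\theta$.
The $\theta$-independent operations commute with $\hat D$.
A gate call conjugates $\hat D$ to $\hat D+\hat n^k$, a sum of commuting observables.
So if $D_j$ has the distribution of $\hat D$ after $j$ calls, then $D_j=D_{j-1}+n_j^k$ in distribution.
The variable $D_0$ depends only on $g$ and has all moments finite.

It follows that $\Pr(D_N<-L)\le\Pr(D_0<-L)$ for every $L$.
For $k\ge1$, subadditivity of $|x|^{1/k}$ gives
\[
\mathbb E|D_N|^{1/k}\le O(1)+(1+\eta)\nb .
\]
For $k<1$, Minkowski's inequality gives
\[
\big(\mathbb E|D_N|^{1/k}\big)^k\le O(1)+(1+\eta)^k\sum_j\nb_j^k ,
\]
and $\sum_j\nb_j^k\le\Lambda$.
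In both cases $x=D_N/\Lambda$ satisfies
\begin{equation}
\limsup\mathbb E|x|^{1/k}\le1+\eta,\quad\Pr(x<-c)\to0
\label{moments}
\end{equation}
for every $c>0$.

By Naimark's theorem the estimate is an observable $\hat\Theta$ on an enlarged $\mathcal H$.
The pair $\hat u=\Lambda(\theta-\hat\Theta)$, $\hat x=\hat D/\Lambda$ is canonically conjugate.
Translating $\theta$ by $\hat\Theta$, rescaling, and tracing out $\mathcal H$ gives a state $\rho$ on $L^2(\mathbb R)$ with these position and momentum distributions.

Suppose that ${\rm Tr}\,\rho\min(\hat u^2,\Lambda^2\tau^2)\le K$ along a sequence with $\nb\to\infty$.
Then both distributions are tight.
Pass to a weak-$*$ limit $\rho_\infty$ of a subsequence.
Let $P_u,P_x$ project onto $|u|\le R$ and $|x|\le R$.
The operator $P_uP_xP_u$ is compact, and by tightness its expectation is eventually as close to one as we wish when $R$ is large.
Hence ${\rm Tr}\,\rho_\infty=1$, and the expectations of all bounded observables converge.

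By~\eqref{moments} and monotone convergence, $\rho_\infty$ is supported on $x\ge0$, with $\langle x^{1/k}\rangle\le1+\eta$ and $\langle\hat u^2\rangle\le K$.
Its eigenfunctions with non-zero eigenvalue have square-integrable derivatives on $\mathbb R$ and vanish for $x<0$.
They therefore satisfy the Dirichlet condition at $0$.
Equation~\eqref{Ck} gives $K\ge C_k^2(1+\eta)^{-2k}$, and letting $\eta\to0$ proves~\eqref{truncated}.

%-----------------------------------------------------------------------------
\section{Appendix - Non-Integer Orders}\label{AppReal}

\emph{Comparing two probes.}
Consider pure families $\ket{\psi_\theta}$ and $\ket{\psi^*_\theta}$ generated by $\hat H$ and $\hat H_*$, with least errors $\epsilon$ and $\epsilon_*$.
Let $\varphi(t)=\langle e^{it\hat H}\rangle$, and define $\varphi_*$ likewise.
Suppose that $|\varphi-\varphi_*|\le\zeta\le2$ on $[-2W,2W]$ and that $1+\langle|\hat H|\rangle+\langle|\hat H_*|\rangle\le L$.
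We claim that
\begin{equation}
\epsilon\le\epsilon_*+O_W\big((\zeta L)^{1/4}\big).
\label{compare}
\end{equation}

The vector $\ket\Psi=W^{-1/2}\int_0^W\ket\theta\ket{\psi_\theta}\,d\theta$ has a reduced state $\Gamma$ on $L^2[0,W]$ with kernel $\varphi(\theta-\theta')/W$.
Define $\ket{\Psi_*}$ and $\Gamma_*$ in the same way.
Take a smooth cutoff $\chi$, equal to one on $[-W,W]$ and supported in $(-2W,2W)$, and write
\[
\Delta(t)=\chi(t)[\varphi(t)-\varphi_*(t)]=\int\omega(x)e^{itx}dx .
\]
Then $\Gamma-\Gamma_*=\int\omega(x)\ket{e_x}\bra{e_x}\,dx$, with unit vectors $e_x(\theta)=e^{i\theta x}/\sqrt W$.
Cauchy--Schwarz gives $\|\omega\|_1^2\le2\pi\|\omega\|_2\|x\omega\|_2$, so by Plancherel's theorem
\[
\|\Gamma-\Gamma_*\|_1^2\le\|\omega\|_1^2\le\|\Delta\|_2\|\Delta'\|_2=O_W(\zeta L).
\]

Uhlmann's theorem~\cite{Uhlmann} and the inequality $2(1-F)\le\|\Gamma-\Gamma_*\|_1$~\cite{Fuchs} give an isometry $V$ on the probe, into a possibly enlarged space, with $\|V\Psi-\Psi_*\|^2\le\|\Gamma-\Gamma_*\|_1$.
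Apply $V$ and then a measurement for $\ket{\psi^*_\theta}$, with its estimate clipped to $[0,W]$.
The error is $\|(\theta-\hat\Theta)V\Psi\|$, and $\|\theta-\hat\Theta\|\le W$.
The triangle inequality proves~\eqref{compare}.

\emph{Continuous counterparts.}
The counterpart of $\ket{a,Y}$ is obtained by replacing $n$ with a real variable $Yy$, where $y$ has density $a$.
In the counterpart of $\ket{b,Y}$, the generator $x=(Yy)^k$ has wave function $Y^{-k/2}f(x/Y^k)$.
Measuring its conjugate variable gives an unbiased estimate of $\theta$ with error $\|f'\|_2/Y^k$.

There is a constant $c>0$, depending on $a$ and $k$, such that for $|t|Y^{k-1}\le c$,
\begin{equation}
\bra{a,Y}e^{it\hat n^k}\ket{a,Y}=\int a(y)e^{itY^ky^k}dy+O(Y^{-\infty}).
\label{poisson}
\end{equation}
Here $O(Y^{-\infty})$ is smaller than every power of $1/Y$.
Indeed, term $l\ne0$ of the Poisson summation formula has phase $tY^ky^k-2\pi lYy$.
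Its first derivative has modulus at least $\pi|l|Y$ and its higher derivatives are $O(Y)$, so repeated integration by parts applies.

\emph{The case $k<1$.}
For fixed $N$, Eq.~\eqref{poisson} with $Y=\nb/N$ holds on any bounded range of $t$ once $\nb$ is large.
By~\eqref{compare}, each of the following probes performs asymptotically at least as well as its counterpart.

The entangled state $\sum_nb(nN/\nb)^{1/2}\ket n^{\otimes N}$, normalized, has generator $Nn^k$.
It gives error $\|f'\|_2/(N^{1-k}\nb^k)$, which completes Result 1.

The single mode $\ket{b,\nb}$ gives $\|f'\|_2/\nb^k$.
The product $\ket{b,\nb/N}^{\otimes N}$ gives $\|f'\|_2N^{k-1/2}/\nb^k$, on averaging the $N$ independent estimates.
The better of these two completes Result 4.

\emph{Proof of Result 2.}
Take $N=\lceil41k(k+2)^2\rceil$, leaving any further modes empty.
We compare~\eqref{product} with its counterpart, for which the first mode alone gives $\epsilon_*\le\|f'\|_2/\nb^k$.
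Since $L=O(\nb^k)$, it suffices by~\eqref{compare} to show that $\zeta=o(\nb^{-5k})$.

For $|t|\le c\nb^{1-k}$ this follows from~\eqref{poisson}, applied to each mode.
For $c\nb^{1-k}\le|t|\le2W$, the first factor of $\varphi_*$ is the Fourier transform of $f^2$ at $t\nb^k$, which is $O(\nb^{-\infty})$.
It remains to bound $\varphi$ on this range.

We use Heath-Brown's derivative test~\cite[Theorem 1]{HB}.
Let $j\ge3$, and suppose that $\phi$ has a continuous $j$th derivative with $0<\lambda\le|\phi^{(j)}|\le A\lambda$ on an interval of length at most $Y$.
Put $J=j(j-1)$.
Then for every $\kappa>0$, the sum of $e^{2\pi i\phi(n)}$ over the interval is
\[
O_{A,j,\kappa}\Big(Y^{1+\kappa}\big[\lambda^{1/J}+Y^{-1/J}+Y^{-2/J}\lambda^{-2/(jJ)}\big]\Big).
\]

Write $|t|Y^k=Y^\alpha$.
Since $Y^k=\nb^{k-1/2}$, we have $1/2-o(1)\le\alpha\le k+o(1)$.
Choose $j=\max(3,\lceil\alpha+1/4\rceil)$.
For large $\nb$,
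\[
j<k+2,\qquad j-\alpha\ge1/4,\qquad2\alpha/j\ge1/4 .
\]
Because $k$ is not an integer, the $j$th derivative of $\phi(x)=tx^k/2\pi$ has exact order $\lambda=Y^{\alpha-j}$ on $[Y,2Y]$.
Each term in the square bracket is therefore $O(Y^{-1/(4J)})$.
Partial summation, with $\kappa$ small, gives
\[
\big|\bra{a,Y}e^{it\hat n^k}\ket{a,Y}\big|=O\big(Y^{-1/[4(k+2)^2]}\big).
\]
As $Y\ge\nb^{1/2}$ and $N-1>40k(k+2)^2$, the $N-1$ weak modes give $|\varphi(t)|=o(\nb^{-5k})$.
Together with~\eqref{limit}, this proves Result 2.

%-----------------------------------------------------------------------------
\section{Appendix - Integer Orders}\label{AppInt}

\emph{The canonical measurement.}
Here $\Lambda=\nb^k$.
For a state $\sum_m\psi_m\ket m$ with $\hat H\ket m=m\ket m$, the canonical phase measurement~\cite{Holevo} has error density $|\sum_m\psi_me^{-im\delta}|^2/2\pi$, independently of $\theta$.
Fix an integer $M$ and let
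\[
\begin{split}
\psi_m&=\Lambda^{-1/2}f\big((m-z)/\Lambda\big)\,h(m),\\
h(m)&=\sum_{r\bmod M}c_re^{-2\pi irm/M},
\end{split}
\]
with $z\ge0$ and $\sum_r|c_r|^2=1$.

By Poisson summation, the error amplitude is a sum of copies of the Fourier transform of $f$.
They have width $1/\Lambda$, centers $-2\pi r/M$ and weights $|c_r|^2$.
This transform decays faster than any power, so the overlaps between copies are $O(\Lambda^{-\infty})$.
If $\delta_r$ is the distance from $2\pi r/M$ to $2\pi\mathbb Z$, we obtain, uniformly in $z$ and $h$,
\begin{equation}
\begin{split}
\epsilon^2={}&|c_0|^2\frac{\|f'\|_2^2}{\Lambda^2}+\sum_{r\ne0}|c_r|^2\big[\delta_r^2+O(\Lambda^{-1})\big]\\
&+O(\Lambda^{-\infty}).
\end{split}
\label{peaks}
\end{equation}
The case $h=1$, $z=0$ is the one used for~\eqref{entangled}.

\emph{The product state.}
Let $k\ge2$ and $\log_2\nb\le N=O(\ln\nb)$.
We find the distribution $p(m)$ of $\hat H$ in the state~\eqref{product} by the circle method~\cite{Vaughan}.
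Its Fourier transform is $\varphi(2\pi\xi)$.

We use Weyl's estimate in the following form~\cite[Sec.~4]{GreenTao}.
For each $\sigma>0$ there is a $Q=Q(\sigma,k)$ such that $|\sum_{n\le X}e^{2\pi i\xi n^k}|\ge\sigma X$ implies $|\xi-r/q|\le Q/X^k$ for some integers $r$ and $1\le q\le Q$.
Combining this with partial summation, we can fix a multiple $M$ of $4$, depending only on $k$ and $a$, such that for large $\nb$
\[
\big|\bra{a,Y}e^{2\pi i\xi\hat n^k}\ket{a,Y}\big|\le2^{-10k}
\]
outside the arcs $|\xi-r/M|\le\nb^{3/4-k}$.
Here we used $Y^{-k}=\nb^{1/2-k}$.
Outside the arcs, therefore, $\varphi(2\pi\xi)=O(\nb^{-10k})$.

On an arc, write $2\pi\xi=2\pi r/M+t$, so that $|t|\nb^{k-1}\to0$.
Split each photon-number sum into residue classes modulo $M$, and apply the argument for~\eqref{poisson} to each class.
This gives
\[
\begin{split}
\varphi(2\pi\xi)&=\gamma(r/M)^N\varphi_*(t)+O(\nb^{-\infty}),\\
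\gamma(r/M)&=\frac1M\sum_{n\bmod M}e^{2\pi irn^k/M},
\end{split}
\]
where $\varphi_*$ belongs to the continuous counterpart of~\eqref{product}.

Let $\nu$ be the distribution of the generator of the $N-1$ weak modes in the counterpart.
Define $\tilde p(m)=P(m)\mathfrak S(m)$, where
\[
\begin{split}
P(m)&=\int\Lambda^{-1}f\big((m-z)/\Lambda\big)^2\,\nu(dz),\\
\mathfrak S(m)&=\sum_{r\bmod M}\gamma(r/M)^Ne^{-2\pi irm/M}.
\end{split}
\]
The function $\mathfrak S(m)$ is $M$ times the probability that the $k$th powers of $N$ uniform residues sum to $m$ modulo $M$.
It is therefore non-negative, with mean one.

By Poisson summation, $\tilde p$ has Fourier transform
\[
\sum_{r\bmod M}\sum_{l\in\mathbb Z}\gamma(r/M)^N\varphi_*\big(2\pi(\xi-r/M+l)\big).
\]
The first mode makes $\varphi_*(t)$ decay faster than any power of $\Lambda|t|$, uniformly in $N$.
So the transforms of $p$ and $\tilde p$ differ by $O(\nb^{-10k})$ both on and off the arcs, and $|p(m)-\tilde p(m)|=O(\nb^{-10k})$.
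Both functions are supported on $O(\nb^k)$ integers, which gives
\begin{equation}
\|\sqrt p-\sqrt{\tilde p}\,\|_2\le\|p-\tilde p\|_1^{1/2}=O(\nb^{-9k/2}).
\label{hellinger}
\end{equation}

The probe can be written as $\sum_m\sqrt{p(m)}\ket m$.
For any fixed measurement, $\epsilon$ is a seminorm of the amplitudes, bounded by $\pi$ times their norm.
By~\eqref{hellinger} we may therefore replace $p$ with $\tilde p$ at a cost $o(\nb^{-k})$.

Apply the isometry that attaches to $\ket m$ the unit vector $f((m-z)/\Lambda)/\sqrt{\Lambda P(m)}$ in $L^2(\nu)$, or any unit vector if $P(m)=0$.
This commutes with the phase shift.
Discarding the new register leaves a mixture, over $z$, of the states considered in~\eqref{peaks}, with $h=\sqrt{\mathfrak S}$.
Thus~\eqref{peaks} is attained, up to the cost just mentioned, with $c_r$ the Fourier coefficients of $\sqrt{\mathfrak S}$.

Since $|\sqrt{\mathfrak S}-1|\le|\mathfrak S-1|$, Parseval's identity gives
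\[
\sum_{r\ne0}|c_r|^2\le\sum_{r\ne0}|\gamma(r/M)|^{2N}.
\]
For $r\ne0$ we have $|\gamma(r/M)|<1$, because the terms $n=0$ and $n=1$ have different phases.
Taking $N=\lceil B_k\log_2\nb\rceil$ with $B_k$ large makes this sum $o(\nb^{-2k})$.
With~\eqref{limit}, this proves the second claim of Result 3.

\emph{The upper bound in~\eqref{kerr}.}
We may use only $\min(N,\lfloor5\log_2\nb\rfloor)$ modes and $\min(\nb,2^N)$ photons.
This changes the right side of~\eqref{kerr} by a factor $1+o(1)$.
We can thus assume $\log_2\nb\le N\le5\log_2\nb$, so that the preceding analysis applies.

For $k=2$, the $\gamma$ are normalized Gauss sums.
At a fraction with reduced denominator $q$, their modulus is $q^{-1/2}$ for odd $q$, zero for $q\equiv2\pmod4$, and $(2/q)^{1/2}$ for $4\mid q$.
Hence $|\gamma(\pm1/4)|=2^{-1/2}$, and all other $r\ne0$ have $|\gamma|\le3^{-1/2}$.
Expanding the square root gives $\sqrt{\mathfrak S}=1+(\mathfrak S-1)/2+O(2^{-N})$.
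Therefore $|c_{\pm M/4}|^2\sim2^{-N}/4$, and the other coefficients with $r\ne0$ have $|c_r|^2=O(3^{-N})$.
The second term of~\eqref{peaks} is then asymptotic to
\[
2\left(\frac\pi2\right)^2\frac{2^{-N}}4=\frac{\pi^2}8\,2^{-N},
\]
as required.

\emph{The lower bound in~\eqref{kerr}.}
Let $\Pi$ be the distribution of $\delta$ on the circle, averaged over $\theta$, for any unentangled protocol.
By~\eqref{recursion} and~\eqref{revival}, the estimates for $\theta$ and $\theta+\pi/2$ have classical fidelity at least $2^{-N/2}$.
By joint concavity, so do $\Pi$ and its translate by $\pi/2$.

Fix $0<\tau<\pi/4$.
Let $I_0=(-\tau,\tau)$ and $I_\pm=I_0\pm\pi/2$, and put
\[
w=1-\Pi(I_0),\qquad v=\Pi(I_+)+\Pi(I_-).
\]
Coarse-grain the circle into $I_0$, $I_+$ and the rest.
This cannot decrease the fidelity, so
\begin{equation}
2^{-N/2}\le\sqrt{\Pi(I_-)}+\sqrt{\Pi(I_+)}+w\le\sqrt{2v}+w .
\label{coarse}
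\end{equation}

Let $\epsilon_0^2=\mathbb E\min(\delta^2,\tau^2/4)$, which is at least $(1-o(1))C_2^2/\nb^4$ by~\eqref{truncated}.
Comparing the two losses pointwise gives
\[
\epsilon^2-\epsilon_0^2\ge\max\Big\{\tfrac34\tau^2w,\ \big[(\tfrac\pi2-\tau)^2-\tfrac14\tau^2\big]v\Big\}.
\]
If $w\ge\tau2^{-N/2}$, the first entry exceeds $(\pi^2/8)2^{-N}$ for large $N$.
Otherwise~\eqref{coarse} gives $v\ge(1-\tau)^22^{-N}/2$, and the second entry is at least $(\pi^2/8-O(\tau))2^{-N}$.
Letting $\tau\to0$ after $N,\nb\to\infty$ completes the proof of~\eqref{kerr}.

%-----------------------------------------------------------------------------
\end{document}
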